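\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mat}{\mathrm M_{m,n}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\DI}{\mathbf{DI}_{\bm\alpha,\bm\beta}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of the zero-one law]{A short proof of the zero-one law for improvements to Dirichlet's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

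\begin{document}

\begin{abstract}
Str\"ombergsson and Yu recently showed that the set of $\psi$-Dirichlet $m\times n$ matrices has full or zero Lebesgue measure according as an explicit series converges or diverges, assuming that $1-t\psi(t)$ is positive and quasi-decreasing. We give a short proof of their theorem, for arbitrary weights, which also shows that the quasi-decreasing condition can be dropped. The main point is that, because of Haj\'os's theorem, no orbit of the relevant diagonal flow can pass close to the critical locus more than twice in a time interval of logarithmic length. The second moment method therefore applies directly to the original shrinking targets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Fix positive integers $m,n$, put $d=m+n$, and write $\|\cdot\|$ for the supremum norm. Dirichlet's theorem for systems of linear forms reads as follows.

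\begin{thm}
If $A\in\Mat(\R)$ and $t>1$, then some $\bm p\in\Z^m$ and some nonzero $\bm q\in\Z^n$ satisfy $\|A\bm q-\bm p\|^m\le 1/t$ and $\|\bm q\|^n<t$.
\end{thm}

We ask how far the bound $1/t$ can be lowered for a typical $A$, and we allow weights. Fix $\bm\alpha\in(\R_{>0})^m$ and $\bm\beta\in(\R_{>0})^n$ with $\sum_i\alpha_i=\sum_j\beta_j=1$, and set $\|\bm x\|_{\bm\alpha}=\max_i|x_i|^{1/\alpha_i}$ and $\|\bm y\|_{\bm\beta}=\max_j|y_j|^{1/\beta_j}$. For a positive function $\psi$, let $\DI(\psi)$ be the set of $A\in\Mat(\R/\Z)$ such that
\begin{equation}\label{system}
\|A\bm q-\bm p\|_{\bm\alpha}<\psi(t),\qquad \|\bm q\|_{\bm\beta}<t
\end{equation}
has a solution $(\bm p,\bm q)\in\Z^m\times(\Z^n\setminus\{\bm0\})$ for every large $t$. Its Lebesgue measure is described in terms of
\[
F_\psi(t):=1-t\psi(t),\qquad
V(x):=x^{\varkappa_d}\log^{\lambda_d}\bigl(1+\tfrac1x\bigr),\qquad
\varkappa_d:=\tfrac{d^2+d-4}2,\qquad \lambda_d:=\tfrac{d(d-1)}2 .
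\]

The first zero-one law for this set is due to Kleinbock and Wadleigh \cite{KW}, who treated $m=n=1$ by continued fractions, assuming $t\psi(t)$ increasing. Under the same assumption, Kleinbock, Str\"ombergsson and Yu \cite{KSY} found the critical series for all $m,n$. They proved the convergence half of the law, and the divergence half under an extra condition on the partial sums. That condition was removed by Str\"ombergsson and Yu, whose method has since been adapted to the Gaussian and Eisenstein integers \cite{PRYZ}.

\begin{thm}[\cite{SY}]\label{SYthm}
Let $t_0>1$, and let $\psi:[t_0,\infty)\to(0,\infty)$ be continuous and decreasing, with $\psi(t)<1/t$ for all $t$. Suppose that for some $C_\psi\ge1$,
\begin{equation}\label{quasi}
F_\psi(t_2)\le C_\psi F_\psi(t_1)\qquad\text{whenever } t_0\le t_1\le t_2\le 2t_1 .
\end{equation}
Then, with $k$ running over integers,
\begin{equation}\label{law}
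\Leb(\DI(\psi))=
\begin{cases}
1&\text{if }\ \sum_{k\ge t_0}k^{-1}V(F_\psi(k))<\infty,\\[4pt]
0&\text{if }\ \sum_{k\ge t_0}k^{-1}V(F_\psi(k))=\infty.
\end{cases}
\end{equation}
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem \ref{SYthm}. The proof makes no use of \eqref{quasi}, so it also answers the question, raised in \cite{SY}, whether that assumption can be substantially weakened.

\begin{thm}\label{main}
Let $t_0>1$. Then \eqref{law} holds for every continuous decreasing function $\psi:[t_0,\infty)\to(0,\infty)$ with $\psi(t)<1/t$ for all $t$.
\end{thm}

\begin{remark}
Apart from textbook facts, we quote three published results: Haj\'os's theorem \cite{Hajos}, the basic measure estimate of \cite{KSY}, and the effective equidistribution theorem of Kleinbock and Margulis \cite{KM12}. They are stated below as Theorems \ref{hajos}, \ref{measure} and \ref{KM}. All three also underlie \cite{KSY} and \cite{SY}. No result of \cite{SY} is used, nor is the partial zero-one law of \cite{KSY}.
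\end{remark}

\subsection{The treatment of nearby times}
The framework is that of \cite{KSY}. The Dani correspondence leads to a shrinking target problem for a diagonal flow on the space of lattices, with targets $K_r$ shrinking to the critical locus $K_0$, and one estimates a variance. Equidistribution controls the correlation of two visits to $K_r$ only when they are more than a large multiple of $\log(1/r)$ apart in time. For closer visits we use an idea of \cite{SY}: a lattice vector near a standard basis vector keeps the orbit out of the target for a logarithmic time. In \cite{SY} one passes to smaller targets, in which every lattice has a vector near $\bm e_1$. Our argument differs in three respects.

First, \emph{every} lattice in $K_r$ has a vector near \emph{some} $\bm e_i$ (Lemma \ref{axis}). Depending on $i$, this vector excludes visits either in the near future or in the near past. So in a logarithmic time window each visit is the first or the last (Proposition \ref{visits}). We therefore need no smaller targets and no new measure computation. As we work in continuous time, we need no thickened targets either.

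Second, interpolating between two simple bounds controls the covariance of two visits in terms of the \emph{larger} target alone; see \eqref{far}. This replaces the selection of admissible times in \cite{SY}.

Third, all targets lie in one compact set, so decay of covariances follows in a few lines from single equidistribution (Lemma \ref{mixing}). This replaces the refinement of the double equidistribution theorem of \cite{KSW,BG} that is needed in \cite{SY}.

\subsection{Notation and conventions}
The words increasing and decreasing are meant in the weak sense. Constants implied by $O$, $\ll$ and $\asymp$ depend only on $m,n,\bm\alpha,\bm\beta$. We write $(w_1,\dots,w_d)=(\bm\alpha,\bm\beta)$ and $w=\min_iw_i$, so that $0<w\le w_i\le1$. Since $\varkappa_d\ge\lambda_d\ge1$, the function $V$ is increasing on $(0,\infty)$, and $V(ax)\le a^{\varkappa_d}V(x)$ for $a\ge1$. We use these facts freely, together with
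\begin{equation}\label{V}
V(x+y)\ll V(x)+V(y)\quad(x,y>0),\qquad x^{\varkappa_d}\ll V(x)\ll x^{1/2}\quad(0<x\le1).
\end{equation}

\section{Lattices near the critical locus}

Let $X_d=\SL_d(\R)/\SL_d(\Z)$ be the space of unimodular lattices in $\R^d$, with invariant probability measure $\mu_d$. For $0\le r<1$ put
\[
K_r:=\{\Lambda\in X_d:\ \|\bm v\|\ge1-r\ \text{ for all }\bm v\in\Lambda\setminus\{\bm0\}\}.
\]
These sets increase with $r$, and they are compact by Mahler's criterion.

\begin{thm}[Haj\'os \cite{Hajos}; see also {\cite[Theorem 2.3]{KSY}}]\label{hajos}
Every lattice in $K_0$ contains one of the standard basis vectors $\bm e_1,\dots,\bm e_d$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3, restated there as Theorem 2.1]{KSY}}]\label{measure}
As $r\to0^+$, we have $\mu_d(K_r)\asymp r^{\varkappa_d+1}\log^{\lambda_d}(1/r)$.
\end{thm}

By monotonicity, it follows that $\mu_d(K_r)\asymp rV(r)$ for all $0<r\le\frac12$.

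We need an approximate form of Theorem \ref{hajos}. Stability in Haj\'os's theorem, with the defect measured by the overlap of the cubes, is also the subject of the recent preprint \cite{Frijio}. The statement we need follows directly from the multilinearity of the determinant.

\begin{lem}\label{axis}
There is $r_0\in(0,\frac12]$ such that for $0<r\le r_0$, every $\Lambda\in K_r$ contains a nonzero vector $\bm v$ satisfying, for some index $i$,
\[
|v_i|\le1+4dr\qquad\text{and}\qquad |v_j|\ll r^{1/d}\quad(j\ne i).
\]
\end{lem}

\begin{proof}
Call a real $d\times d$ matrix $M$ a \emph{packing matrix} if $\det M>0$ and $\|M\bm k\|\ge1$ for all nonzero $\bm k\in\Z^d$. Such a matrix has $\det M\ge1$, by Minkowski's convex body theorem. Write $(1-r)^{-1}\Lambda=M\Z^d$ with a packing matrix $M$. Then $\det M=1+\varepsilon$, where $0<\varepsilon\le2dr$ if $r_0$ is small.

Since $K_{1/2}$ is compact, $M$ can be chosen in a fixed compact subset of $\{\det>0\}$. Cover that subset by finitely many compact axis-parallel boxes contained in $\{\det>0\}$. On each box, all but finitely many of the conditions $\|M\bm k\|\ge1$ hold automatically. Each remaining one says that $\pm(M\bm k)_j\ge1$ for some $j$ and some sign, and this is a linear inequality in a single row. Hence $M$ lies in one of finitely many fixed sets
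\[
P=P_1\times\dots\times P_d
\]
consisting of packing matrices, where the $j$th row ranges over a compact convex polytope $P_j$.

Write the $j$th row of $M$ as a convex combination of the vertices of $P_j$. This defines a random matrix $\xi$ with independent rows, each a vertex of the corresponding polytope, such that $\E\xi=M$. If $H$ is an event of positive probability which is an intersection of conditions on single rows, then the rows stay independent given $H$. By multilinearity,
\begin{equation}\label{multi}
\E[\det\xi\mid H]=\det\E[\xi\mid H].
\end{equation}
In particular $\det\xi-1$ has mean $\varepsilon$. Its values lie in a fixed finite subset of $[0,\infty)$, so $\PP(\det\xi\ne1)\le a\varepsilon$ for a constant $a=a(d)>0$.

Call a vertex of $P_j$ \emph{heavy} if the $j$th row of $\xi$ equals it with probability greater than $(a\varepsilon)^{1/d}$. Let $H_j$ be the event that the $j$th row is heavy, and let $H=\bigcap_jH_j$. Then $\PP(H)=1-O(\varepsilon^{1/d})$, which is at least $\frac12$ if $r_0$ is small. Each value taken by $\xi$ on $H$ has probability greater than $a\varepsilon$, and so has determinant $1$. By convexity and \eqref{multi}, the matrix $M':=\E[\xi\mid H]$ therefore satisfies
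\[
M'\in P,\qquad\det M'=1,\qquad M'=M+O(\varepsilon^{1/d}).
\]
Thus $M'\Z^d\in K_0$, and Theorem \ref{hajos} gives $M'\bm k=\bm e_i$ for some $i$ and some $\bm k\in\Z^d$. Inverses are bounded on $P$, so $\bm k=O(1)$. Hence $\bm u:=M\bm k=\bm e_i+O(\varepsilon^{1/d})$.

To estimate $u_i$ more precisely, let $H^*=\bigcap_{j\ne i}H_j$ and $M^*=\E[\xi\mid H^*]$. This is $M'$ with its $i$th row replaced by that of $M$. So $M^*(M')^{-1}$ agrees with the identity outside row $i$, and its $(i,i)$ entry is $(M^*\bm k)_i=u_i$. Taking determinants and using \eqref{multi}, we get
\[
u_i-1=\det M^*-1=\E[\det\xi-1\mid H^*]\in[0,2\varepsilon].
\]
The vector $\bm v=(1-r)\bm u\in\Lambda$ has the required properties.
\end{proof}

\section{Preparations for the proof}

\subsection{Equidistribution and covariances of \texorpdfstring{$g_s$}{gs}-translates}
Put
\[
g_s:=\diag(e^{\alpha_1s},\dots,e^{\alpha_ms},e^{-\beta_1s},\dots,e^{-\beta_ns}),\qquad
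u_A:=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},\qquad\Lambda_A:=u_A\Z^d .
\]
From now on $\E$, $\Var$ and $\Cov$ refer to a Lebesgue-random $A\in\Mat(\R/\Z)$. For a smooth function $f$ on $X_d$, let $\|f\|_{C^\ell}$ be the sum of the supremum norms of its Lie derivatives of order at most $\ell$, taken along a fixed basis of $\mathfrak{sl}_d(\R)$. On $\Mat(\R)$ we use the usual $C^\ell$-norm.

\begin{thm}[{\cite[Theorem 1.3]{KM12}}]\label{KM}
There is $\delta>0$ such that for all $\theta\in C_c^\infty(\Mat(\R))$, all $f\in C_c^\infty(X_d)$ and all compact $\mathcal L\subset X_d$, the error
\[
\mathcal E_{s,x}(\theta,f):=\int\theta(B)f(g_su_Bx)\dd B-\mu_d(f)\int\theta(B)\dd B
\]
satisfies $\sup\{e^{\delta s}|\mathcal E_{s,x}(\theta,f)|:s\ge0,\ x\in\mathcal L\}<\infty$.
\end{thm}

Let $\Omega=[-1,1]^{mn}\subset\Mat(\R)$ and take $\mathcal L=\{u_Bx:B\in\Omega,\ x\in K_{1/2}\}$. The smooth functions supported in $\Omega$ form a Fr\'echet space, and so do those supported in $K_{1/2}$. On the product of these two spaces, the continuous bilinear forms $e^{\delta s}\mathcal E_{s,x}$ are pointwise bounded. By the Banach--Steinhaus theorem they are equicontinuous. So there is $\ell\ge1$ such that, for $\theta$ and $f$ with these supports,
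\begin{equation}\label{KMnorm}
|\mathcal E_{s,x}(\theta,f)|\ll e^{-\delta s}\|\theta\|_{C^\ell}\|f\|_{C^\ell}\qquad(s\ge0,\ x\in\mathcal L).
\end{equation}
The next proof uses the averaging device of \cite[\S4]{KM12}, on which \cite{KSW,BG} also rest.

\begin{lem}\label{mixing}
For smooth $f,f_1,f_2$ supported in $K_{1/2}$ and all $s,\sigma\ge0$,
\begin{align}
|\E f(g_s\Lambda_A)-\mu_d(f)|&\ll e^{-\delta s}\|f\|_{C^\ell},\label{single}\\
\bigl|\Cov\bigl(f_1(g_s\Lambda_A),f_2(g_{s+\sigma}\Lambda_A)\bigr)\bigr|&\ll e^{-\delta\sigma}\|f_1\|_{C^\ell}\|f_2\|_{C^\ell}.\label{double}
\end{align}
\end{lem}

\begin{proof}
Fix a smooth $\theta$ supported in $\Omega$ whose translates by $\Mat(\Z)$ sum to $1$. Then $\int\theta=1$, and \eqref{single} is \eqref{KMnorm} with $x=\Z^d$.

Now let $x=g_s\Lambda_A$. We have $u_Bx=g_s\Lambda_{A+B'}$, where $u_{B'}=g_{-s}u_Bg_s$. So $u_Bx$ has the same distribution as $x$, for every $B$. Setting $\theta_x(B):=\theta(B)f_1(u_Bx)$ and averaging over $B$, we obtain
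\[
\E[f_1(x)f_2(g_\sigma x)]-\mu_d(f_2)\,\E f_1(x)=\E\,\mathcal E_{\sigma,x}(\theta_x,f_2).
\]
Here $\|\theta_x\|_{C^\ell}\ll\|f_1\|_{C^\ell}$, and $\theta_x=0$ unless $x\in\mathcal L$. By \eqref{KMnorm}, the right side is $O(e^{-\delta\sigma}\|f_1\|_{C^\ell}\|f_2\|_{C^\ell})$. By \eqref{single}, replacing $\mu_d(f_2)$ by $\E f_2(g_\sigma x)$ causes an error of at most the same order.
\end{proof}

\subsection{Reduction to a shrinking target problem}
We deduce Theorem \ref{main} from the following statement, using a version of the Dani correspondence \cite{Dani,KM99}.

\begin{prop}\label{key}
Let $r:[s_0,\infty)\to(0,1)$ be Lipschitz. The set of $A\in\Mat(\R/\Z)$ such that $g_s\Lambda_A\in K_{r(s)}$ for an unbounded set of $s$ is null if $\int_{s_0}^\infty V(r(s))\dd s<\infty$, and has full measure otherwise.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{key}]
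The map $t\mapsto s=\frac12\log(t/\psi(t))$ is an increasing homeomorphism of $[t_0,\infty)$ onto an interval $[s_0,\infty)$. Writing $t=t(s)$ for its inverse, put
\[
r(s):=F_\psi(t)\in(0,1),\qquad y(s):=-\tfrac12\log(1-r(s))>0.
\]
Both $s-y(s)=\log t$ and $s+y(s)=-\log\psi(t)$ increase with $s$. Hence $y$ is $1$-Lipschitz, and $r=1-e^{-2y}$ is $2$-Lipschitz.

Since $\psi(t)<1$, every nonzero integer solution of \eqref{system} has $\bm q\neq\bm0$. Also $e^s\psi(t)=e^{-s}t=(1-r(s))^{1/2}$. So \eqref{system} is solvable if and only if some nonzero $\bm v\in g_s\Lambda_A$ has $|v_i|<(1-r(s))^{w_i/2}$ for all $i$. As $1-r\le(1-r)^{w_i/2}\le1-wr/2$, we obtain
\[
g_s\Lambda_A\in K_{wr(s)/2}\quad\Longrightarrow\quad\text{\eqref{system} is not solvable at }t(s)\quad\Longrightarrow\quad g_s\Lambda_A\in K_{r(s)}.
\]
By Proposition \ref{key}, applied to $r$ and to $wr/2$, the set $\DI(\psi)$ has full measure if $\int V(r(s))\dd s$ converges and is null otherwise. It remains to compare this integral with the series in \eqref{law}.

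For $t_1\le t_2$ we have $F_\psi(t_1)-F_\psi(t_2)\le(t_2-t_1)\psi(t_1)\le(t_2-t_1)/t_1$. Thus
\[
F_\psi(k)-\tfrac1k\le F_\psi(t)\le F_\psi(k+1)+\tfrac1k\qquad(t_0\le k\le t\le k+1).
\]
Since $\sum_kk^{-1}V(1/k)<\infty$, it follows from \eqref{V} that the series converges if and only if $\int V(F_\psi(t))\dd t/t$ does. The Lipschitz substitution $\log t=s-y(s)$ gives
\[
\int_{t_0}^{t(T)}V(F_\psi(t))\frac{\mathrm dt}t=\int_{s_0}^TV(r(s))\dd s-\int_{r(s_0)}^{r(T)}\frac{V(x)}{2(1-x)}\dd x.
\]
If $\liminf_{s\to\infty}r(s)>0$, the first two integrals both tend to infinity with $T$. Otherwise the third stays bounded along a sequence $T\to\infty$. In either case the first two converge or diverge together.
\end{proof}

\subsection{Smooth approximations}
Fix a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $0<r\le\frac12$ define
\[
\phi_r(\Lambda):=\prod_{\bm v\in\Lambda\setminus\{\bm0\}}\biggl(1-\prod_{i=1}^d\zeta\Bigl(\frac{1-|v_i|}r\Bigr)\biggr).
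\]
The factor indexed by $\bm v$ is smooth in $\bm v$, with derivatives of order $j$ of size $O(r^{-j})$. It equals $0$ if $\|\bm v\|\le1-r$ and $1$ if $\|\bm v\|\ge1-r/2$. So the product is locally finite, smooth in $\Lambda$ and continuous in $(r,\Lambda)$. A lattice in $K_{1/2}$ has $O(1)$ points in $[-1,1]^d$, and hence
\begin{equation}\label{phi}
\chi_{K_{r/2}}\le\phi_r\le\chi_{K_r},\qquad\|\phi_r\|_{C^\ell}\ll r^{-\ell}.
\end{equation}
In particular $\mu_d(\phi_r)\asymp rV(r)$ by Theorem \ref{measure}. For $r\ge s^{-3}$ this is $\gg s^{-3(\varkappa_d+1)}$, while the error in \eqref{single} is $O(e^{-\delta s}s^{3\ell})$. So there is a constant $s_1\ge1$ such that
\begin{equation}\label{mean}
r^{-1}\,\E\phi_r(g_s\Lambda_A)\asymp V(r)\qquad\text{whenever } s\ge s_1\text{ and } s^{-3}\le r\le\tfrac12 .
\end{equation}

\section{Proof of Theorem \ref*{main}}

It remains to prove Proposition \ref{key}. Increasing $s_0$ affects neither its hypothesis nor its conclusion, so we assume $s_0\ge s_1$.

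\subsection{Convergence case}
Suppose that $\int V(r(s))\dd s<\infty$. Since $r$ is Lipschitz, $r(s)\to0$. Put $\tilde r(s)=8r(s)+s^{-3}$, increase $s_0$ so that $\tilde r\le\frac12$, and let $L\ge1$ be a Lipschitz constant for $\tilde r$. By \eqref{V}, $\int V(\tilde r(s))\dd s<\infty$. So by \eqref{mean} and Tonelli's theorem,
\begin{equation}\label{finite}
\int_{s_0}^\infty\phi_{\tilde r(s)}(g_s\Lambda_A)\frac{\mathrm ds}{\tilde r(s)}<\infty\qquad\text{for almost every }A.
\end{equation}
Suppose that $g_s\Lambda_A\in K_{r(s)}$, and write $\rho=\tilde r(s)$, so that $r(s)\le\rho/8$. Note that $\|g_\sigma\bm v\|\ge(1-\sigma)\|\bm v\|$ for $\sigma\ge0$. Thus for $s\le s'\le s+\rho/(8L)$ we have
\[
\rho/2\le\tilde r(s')\le2\rho\qquad\text{and}\qquad g_{s'}\Lambda_A\in K_{\rho/4}\subset K_{\tilde r(s')/2}.
\]
By \eqref{phi}, this interval contributes at least $1/(16L)$ to the integral in \eqref{finite}. When that integral is finite, such $s$ therefore form a bounded set. \qed

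\subsection{Divergence case}

\subsubsection{Visits in a logarithmic window}
The following bound holds for every orbit.

\begin{prop}\label{visits}
There is $c\in(0,r_0]$ with the following property. Let $0<R\le c$, let $I$ be a compact interval of length at most $\frac1{2d}\log\frac1R$, and let $r:I\to(0,1)$ be $c$-Lipschitz. Then for every $\Lambda\in X_d$,
\[
\int_S\frac{\mathrm ds}{r(s)}\ll1,\qquad\text{where }S:=\{s\in I:\ r(s)\le R,\ g_s\Lambda\in K_{r(s)}\}.
\]
\end{prop}

\begin{proof}
The set $S$ is compact, and we may assume it is nonempty. Given $s\in S$, take $\bm v\in g_s\Lambda$ and $i$ from Lemma \ref{axis}, applied with parameter $r(s)$. Put $\tau=\min S$ if $i\le m$, and $\tau=\max S$ if $i>m$. In either case $g_{\tau-s}$ multiplies the $i$th coordinate by $e^{-w_i|\tau-s|}$.

The vector $\bm v'=g_{\tau-s}\bm v$ is a nonzero element of $g_\tau\Lambda$, so $\|\bm v'\|\ge1-r(\tau)\ge\frac12$. For $j\ne i$ we have $|v_j'|\ll e^{|\tau-s|}R^{1/d}\le R^{1/(2d)}$, so $|v'_j|<\frac12$ if $c$ is small. The norm of $\bm v'$ is therefore attained in the $i$th coordinate, and
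\[
e^{-2r(\tau)}\le1-r(\tau)\le|v_i'|\le e^{4dr(s)-w|\tau-s|}.
\]
Hence $|\tau-s|\le C(r(s)+r(\tau))$ with $C=4d/w$. If $c\le1/(3C)$, the Lipschitz condition now gives $|r(s)-r(\tau)|\le\frac13(r(s)+r(\tau))$, and so
\[
\tfrac12r(\tau)\le r(s)\le2r(\tau),\qquad|\tau-s|\le3Cr(\tau).
\]
Each of the two possible values of $\tau$ thus accounts for at most $3Cr(\tau)\cdot2/r(\tau)=6C$ of the integral.
\end{proof}

\subsubsection{The variance estimate}
Suppose that $\int V(r(s))\dd s=\infty$. Multiplying $r$ by a small positive constant shrinks the targets and preserves the divergence. So we may assume that $r\le c$ and that $r$ is $c$-Lipschitz. Put
\[
\mathcal S:=\{s\ge s_0:r(s)\ge s^{-3}\},\qquad
h_s(A):=\frac{\phi_{r(s)}(g_s\Lambda_A)}{r(s)},\qquad
Z_T:=\int_{\mathcal S\cap[s_0,T]}h_s\dd s.
\]
By \eqref{mean}, $\E h_s\asymp V(r(s))$ for $s\in\mathcal S$. Since $\int_1^\infty V(s^{-3})\dd s<\infty$, it follows that $\E Z_T\to\infty$.

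Let $Q(s,s'):=\max\{0,\Cov(h_s,h_{s'})\}$, and note that $Q(s,s')\le\E[h_sh_{s'}]$. We claim that
\begin{equation}\label{claim}
\int_{\{s'\in\mathcal S\,:\,r(s')\le r(s)\}}Q(s,s')\dd s'\ll\E h_s\qquad(s\in\mathcal S).
\end{equation}
Fix $s\in\mathcal S$ and put $R=r(s)$. For $s'$ in the domain of integration, put $\rho=r(s')\le R$. We have the two bounds
\[
Q(s,s')\ll R^{-1}\rho^{-2\ell-1}e^{-\delta|s-s'|}\qquad\text{and}\qquad Q(s,s')\le R^{-1}\,\E h_{s'}\ll R^{-1}\rho^{1/2}.
\]
The first follows from \eqref{double} and \eqref{phi}, and the second from $h_s\le1/R$ and \eqref{V}. In their geometric mean with weights $\frac1{4\ell+3}$ and $\frac{4\ell+2}{4\ell+3}$, the powers of $\rho$ cancel:
\begin{equation}\label{far}
Q(s,s')\ll R^{-1}e^{-\eta|s-s'|},\qquad\eta:=\frac\delta{4\ell+3}.
\end{equation}
Let $\Theta=(\varkappa_d+1)/\eta$. By \eqref{far} and \eqref{V}, the range $|s-s'|>\Theta\log\frac1R$ contributes $\ll R^{\varkappa_d}\ll\E h_s$ to \eqref{claim}.

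Let $J$ be the rest of the domain of integration. It is covered by $\lceil4d\Theta\rceil$ compact subintervals of $[s_0,\infty)$ of length at most $\frac1{2d}\log\frac1R$, and $r\le R$ on $J$. So Proposition \ref{visits} and \eqref{phi} give $\int_Jh_{s'}(A)\dd s'\ll1$ for every $A$. Therefore
\[
\int_JQ(s,s')\dd s'\le\E\Bigl[h_s\int_Jh_{s'}\dd s'\Bigr]\ll\E h_s,
\]
and \eqref{claim} is proved.

Since $Q$ is symmetric, integrating \eqref{claim} over $s\in\mathcal S\cap[s_0,T]$ gives $\Var Z_T\ll\E Z_T$. Let $Z_\infty=\sup_TZ_T$. By Chebyshev's inequality,
\[
\Leb\bigl\{Z_\infty\le\tfrac12\E Z_T\bigr\}\le\Leb\bigl\{Z_T\le\tfrac12\E Z_T\bigr\}\ll\frac1{\E Z_T}\longrightarrow0\qquad(T\to\infty).
\]
Hence $Z_\infty(A)=\infty$ for almost every $A$. For such $A$, the continuous function $s\mapsto h_s(A)$ is positive on an unbounded set, and on that set $g_s\Lambda_A\in K_{r(s)}$ by \eqref{phi}. This proves Proposition \ref{key}, and with it Theorems \ref{main} and \ref{SYthm}. \qed

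\end{document}
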